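\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\codim}{codim}

\title[Popular differences for linear equations]{Popular differences for linear equations in four or more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A solution of a translation-invariant linear equation in $k$ variables is \emph{popular} for a set of density $\alpha$ if at least an $\alpha^k-\epsilon$ fraction of its translates lie in the set. For three-term progressions in $\FF_p^n$, the dimension needed to guarantee a popular solution with distinct entries is a tower of height $\Theta(\log(1/\epsilon))$.

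We show that the tower height is bounded for every equation over $\FF_q$ with $k\ge4$, answering questions of Fox, Pham and Zhao. At fixed density, some solution with distinct entries has at least $\alpha^k|G|-O(1)$ translates in the set, where $G$ is the ambient group. Uniformly in the density, the dimension needed is polylogarithmic for all but finitely many equations over each field. For $x+y+z=3w$ over $\FF_p$ it is a tower of height $\Theta(\log p)$, while in cyclic groups the height tends to infinity as $\epsilon\to0$. For $k\ge5$, the Sidorenko inequality holds with no error term within the cosets of a subspace of bounded codimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A linear equation in $k$ variables with nonzero coefficients in $\FF_q$ is \emph{Sidorenko} if every subset of $\FF_q^n$ of density $\alpha$ contains at least an $\alpha^k$ fraction of its solutions. Few equations have this property. Saad and Wolf \cite{SW} observed that it holds when the coefficients split into pairs that sum to zero, and Fox, Pham and Zhao \cite{FPZ} proved that it holds in no other case.

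The random bound can often be recovered by choosing the differences between the variables. Answering a question of Bergelson, Host and Kra \cite{BHK}, Green \cite{G} showed that a set of density $\alpha$ in a large abelian group of odd order has a nonzero common difference whose three-term progressions have density at least $\alpha^3-\epsilon$. His proof uses a regularity lemma, and the resulting tower-type bounds are unavoidable. Fox and Pham \cite{FP1} proved that the dimension required in $\FF_p^n$ is a tower of height $\Theta(\log(1/\epsilon))$, even for sets of density $1/2$. Fox, Pham and Zhao \cite{FPZ2} proved the analogue in the integers. These were the first applications of a regularity lemma shown to need such bounds.

Throughout the paper, $L(x_1,\dots,x_k)=a_1x_1+\dots+a_kx_k$ has nonzero coefficients with $a_1+\dots+a_k=0$. The following quantities were introduced in \cite{FPZ}.

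\begin{definition}\label{def:main}
A \emph{pattern} in an abelian group $G$ is a solution $(d_1,\dots,d_k)\in G^k$ of $L=0$. It is \emph{proper} if its entries are distinct. Its \emph{density in} $A\subseteq G$ is the fraction of $x\in G$ with $x+d_1,\dots,x+d_k\in A$.

For $L$ over $\FF_q$, let $n_L(\epsilon)$ be the least integer such that, whenever $n\ge n_L(\epsilon)$ and $A\subseteq\FF_q^n$ has density $\alpha$, some proper pattern has density at least $\alpha^k-\epsilon$ in $A$. Let $\tilde n_L(\epsilon)$ be the least integer such that, for every $n$ and every $A\subseteq\FF_q^n$ of density $\alpha$, there is a subspace $H$ of codimension at most $\tilde n_L(\epsilon)$ with the following property: among the solutions whose entries lie in a common coset of $H$, at least an $\alpha^k-\epsilon$ fraction lie in $A^k$.
\end{definition}

Averaging gives $n_L(2\epsilon)\le\tilde n_L(\epsilon)+O(\log(1/\epsilon))$. It is explained in \cite{FPZ} that $n_L(\epsilon)$ is at most a tower of height $O(\log(1/\epsilon))$, and that this is tight for every equation in three variables. The bound drops to $O(\log(1/\epsilon))$ if $L$ is Sidorenko, or if its proper solutions include a suitable Sidorenko configuration such as a Hilbert cube. For other equations the true growth was left open.

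\begin{question}[{\cite[Section 3]{FPZ}}]\label{q:main}
How fast do $n_L(\epsilon)$ and $\tilde n_L(\epsilon)$ grow when $k\ge4$? Is $n_L(\epsilon)$ ever of tower type? Is $\tilde n_L(\epsilon)$ of tower type whenever $L$ is not Sidorenko?
\end{question}

We show that both of the last two questions have a negative answer: over a fixed field, towers of unbounded height occur only for three variables. The contrast is sharpest at fixed density. There the examples of \cite{FP1} fall short of the random count of progressions by $|G|/2^{O(\log^*|G|)}$ for every nonzero difference. With one more variable, the shortfall is bounded.

\begin{theorem}\label{thm:bounded}
For $k\ge4$ and $\alpha_0>0$ there are constants $C=C(k)$ and $N_0=N_0(k,\alpha_0)$ with the following property. Suppose that $G=\FF_q^n$ and $L$ is a form over $\FF_q$, or that $G$ is a finite abelian group and $L$ is an integer form with $a_1,\dots,a_k$ and $a_1+a_2$ coprime to $|G|$. If $|G|\ge N_0$ and $A\subseteq G$ has density $\alpha\ge\alpha_0$, then some proper pattern has at least
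\[
\alpha^k|G|-C\alpha^{-2}
\]
translates in $A$.
\end{theorem}

Some error term is needed, as $A=G\setminus\{0\}$ shows. The theorem says that at fixed density it suffices to have $|G|\ge C'/\epsilon$, as for a Sidorenko equation.

The quantities in Definition~\ref{def:main} allow the density to shrink with $\epsilon$. Write $\exp_h$ for the $h$-fold iterate of the exponential function. All logarithms are natural.

\begin{theorem}\label{thm:growth}
Let $L$ be a form over $\FF_q$ with $k\ge4$, and let $\epsilon$ be sufficiently small in terms of $k$ and $q$.
\begin{enumerate}
\item[(a)] We have $n_L(\epsilon)\le\exp_h(1/\epsilon)$, where $h=\lceil(1+36\log q)/(k-3)\rceil$.
\item[(b)] If some nonempty proper subset of the coefficients sums to zero, then $n_L(\epsilon)=O_{k,q}(\log^8(1/\epsilon))$.
\end{enumerate}
\end{theorem}

By the pigeonhole principle applied to partial sums, (b) covers every equation with $k>q$. A one-point set shows that $n_L(\epsilon)=\Omega(\log(1/\epsilon))$. Thus $n_L(\epsilon)=(\log(1/\epsilon))^{\Theta(1)}$ for all but finitely many equations over $\FF_q$.

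The height is also bounded for popular subspaces. From five variables on, a bounded number of linear constraints restores the Sidorenko inequality exactly.

\begin{theorem}\label{thm:subspace}
For $k\ge4$ there is $h=h(k,q)$ such that every form $L$ over $\FF_q$ in $k$ variables has $\tilde n_L(\epsilon)\le\exp_h(1/\epsilon)$ for all $0<\epsilon<1$.

If $k\ge5$, then for every $A\subseteq\FF_q^n$ of density $\alpha>0$ there is a subspace $H$ of codimension at most $\exp_h(1/\alpha)$ such that, among the solutions whose entries lie in a common coset of $H$, at least an $\alpha^k$ fraction lie in $A^k$.
\end{theorem}

One might now expect polynomial bounds for all $k\ge4$. This is false, and the order $\log q$ of the height in Theorem~\ref{thm:growth}(a) is sharp for prime $q$.

\begin{theorem}\label{thm:lower}
Let $L=b_1x_1+\dots+b_{k-1}x_{k-1}-bx_k$, where $k\ge3$, the $b_i$ are positive integers, and $b$ is their sum.
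\begin{enumerate}
\item[(a)] Let $p$ be a prime for which $h=\lfloor\log(p/2)/(k\log(2b))\rfloor-5$ is nonnegative. Over $\FF_p$ we have $n_L(\epsilon)\ge\exp_h(1/\epsilon)$ for all sufficiently small $\epsilon$.
\item[(b)] There is $c=c(L)>0$ such that the following holds for all sufficiently small $\epsilon$, with $h=\lfloor c\sqrt{\log(1/\epsilon)}\rfloor$. There are $N\ge\exp_h(1)$, with no prime factor below $1/(9\epsilon)$, and a set $A\subseteq\ZZ/N\ZZ$ of some density $\alpha$, in which every nonconstant pattern has density less than $\alpha^k-\epsilon$.
\end{enumerate}
\end{theorem}

So for $x+y+z=3w$ the tower height is bounded over each fixed field but unbounded in cyclic groups. The finite field model gives the wrong qualitative answer for this equation.

A fourth variable is known to help in Roth-type problems (see Schoen and Sisask \cite{SS}). Here it helps because we can force some variables to be close together and still be left with a three-variable equation. The clustered variables gain from the irregularity of $A$ at all scales at once, while the remaining equation loses from the irregularity at a single scale of our choice. Lemma~\ref{lem:cluster} expresses this in terms of entropy.

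We use several earlier ideas. Iterated weak regularity and the level-by-level lower bound construction come from \cite{FP1}. Cap set bounds and Behrend sets were applied to popular differences in \cite{FP2,FPZ2}, and entropy was used as a regularity potential by Fox \cite{F}. Theorem~\ref{thm:growth}(b) uses the method of Kelley and Meka \cite{KM}, as presented by Bloom and Sisask \cite{BS}.

\section{Proofs}\label{sec:proofs}

Let $A$ be a nonempty set of density $\alpha$ in a group $G$ of order $N$, and put $f=1_A/\alpha$ and $g=f-1$. Norms and convolutions are normalized by averaging. We write $\wh\phi(\xi)=\E_x\phi(x)\ol{\xi(x)}$, use additive notation in the dual group, and let $a\xi$ denote the character $x\mapsto\xi(ax)$. Put $\phi\circ\psi(z)=\E_x\phi(x)\psi(x+z)$ and
\[
M=\max_{\xi\ne0}|\wh f(\xi)|,\qquad F=g\circ g.
\]
Then $M\le1$, $\sum_\xi|\wh f(\xi)|^2=1/\alpha$, $\wh F=|\wh g|^2$ and $|F|\le1/\alpha$.

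Let $\Lambda(\phi_1,\dots,\phi_k)$ be the average of $\prod_i\phi_i(x_i)$ over all solutions, and put $\Lambda(\phi)=\Lambda(\phi,\dots,\phi)$. For any equation with at least three variables and invertible coefficients, Fourier inversion and Parseval's identity give
\begin{equation}\label{eq:count}
\Lambda(\phi_1,\dots,\phi_k)=\sum_\xi\prod_i\wh\phi_i(a_i\xi),\qquad
|\Lambda(\phi_1,\dots,\phi_k)|\le\|\wh\phi_j\|_\infty\prod_{i\ne j}\|\phi_i\|_\infty
\end{equation}
for each $j$.

We find patterns by averaging. Let $(x_1,\dots,x_k)$ be a random solution whose law is unchanged when the same element is added to every entry. If it is improper with probability at most $\delta<1$, then some proper pattern has density in $A$ at least
\begin{equation}\label{eq:average}
\alpha^k\,\E\prod_if(x_i)-\delta.
\end{equation}
If the law is invariant under adding any solution with entries in a subgroup $V$, we may take $\delta=\binom k2/|V|$.

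In particular, Theorems~\ref{thm:bounded}--\ref{thm:subspace} are immediate for Sidorenko equations over $\FF_q$. If every pair of coefficients sums to zero, then the characteristic is two, the coefficients are equal, and $k$ is even, so $L$ is Sidorenko. In proving these three theorems we therefore assume that $a_1+a_2$ is invertible and that, over $\FF_q$, the equation is not Sidorenko.

For $z\in G$, let $\Phi(z)$ be the average of $\prod_if(x_i)$ over the solutions with $x_2-x_1=z$. Averaging first over $x_3,\dots,x_k$ gives
\begin{equation}\label{eq:Phi}
\Phi(z)=1+F(z)+R(z),\qquad R(z)=\E_xf(x)f(x+z)\,\psi\bigl((a_1+a_2)x+a_2z\bigr),
\end{equation}
where $\psi=\sum_{\xi\ne0}c_\xi\ol\xi$ and $c_\xi=\prod_{i\ge3}\wh g(a_i\xi)$. For $z\ne0$, each event $x_i=x_j$ has probability at most $1/N$ among these solutions. When $k=4$ and $\{i,j\}=\{3,4\}$, this uses the invertibility of $a_3+a_4=-(a_1+a_2)$. Hence \eqref{eq:average} applies with $\delta=\binom k2/N$. We also note that, by H\"older's inequality,
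\begin{equation}\label{eq:global}
|\E\Phi-1|=|\Lambda(f)-1|\le\sum_\xi|\wh g(\xi)|^4=\|F\|_2^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
\emph{Case 1: $M\le\alpha^3/1000$.} Put $\theta=\|F\|_2$. We first bound $R$. Since $\|\psi\|_2\le M\alpha^{-1/2}$, the Cauchy--Schwarz inequality gives $\|R\|_\infty\le M\alpha^{-2}\le\alpha/1000$. Also,
\[
\wh R(u)=\sum_{\xi\ne0}c_\xi\,\wh f(a_1\xi-u)\,\wh f(a_2\xi+u).
\]
The two arguments of $\wh f$ cannot both vanish. The terms in which a given one vanishes contribute at most $M(\sum_\xi|c_\xi|^2)^{1/2}\le M\theta$ to the $\ell^2$ norm of $\wh R$. The sum of the remaining terms has modulus at most
\[
\frac12\sum_\xi|\wh g(a_3\xi)|^2|\wh g(a_1\xi-u)|^2+\frac12\sum_\xi|\wh g(a_4\xi)|^2|\wh g(a_2\xi+u)|^2.
\]
These two sums are the Fourier coefficients at $u$ of $F(z)F(a_1a_3^{-1}z)$ and $F(z)F(a_2a_4^{-1}z)$. Both functions have $L^2$ norm at most $\|F\|_4^2$, so
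\begin{equation}\label{eq:R}
\|R\|_2\le2M\theta+\|F\|_4^2.
\end{equation}

If $\Phi(z)\ge1$ for some $z\ne0$, we are done by \eqref{eq:average}. Suppose not. Then $F(z)\le\alpha/1000$ for all $z\ne0$. Let $S=\{z:F(z)<-1/20\}$. If $S$ is nonempty, then
\[
\frac1{400}\le\bigl(\E_xg(x)\E_{z\in S}g(x+z)\bigr)^2\le\frac1\alpha\E_{z,z'\in S}F(z-z')\le\frac1{\alpha^2|S|}+\frac1{1000}.
\]
Thus $|S|\le700\alpha^{-2}$. Put $\kappa=\alpha^{-6}/N$. Outside $S\cup\{0\}$ we have $|F|\le1/20$, so $\|F\|_4^4\le\theta^2/400+O(\kappa)$. By \eqref{eq:R}, $\|R\|_2\le\theta/10+O(\sqrt\kappa)$.

The function $1-\Phi=-F-R$ is positive away from $0$, at most $1/10$ outside $S\cup\{0\}$, and at most $2/\alpha$ in modulus everywhere. Its mean is at most $\theta^2$ by \eqref{eq:global}. Hence $\|1-\Phi\|_2^2\le\theta^2/10+O(\kappa)$, and
\[
\theta\le\|1-\Phi\|_2+\|R\|_2\le\theta/2+O(\sqrt\kappa).
\]
So $\theta^2=O(\kappa)$, and $\Lambda(f)\ge1-O(\kappa)$. Applying \eqref{eq:average} to a uniform solution gives a proper pattern with at least $\alpha^kN-O(\alpha^{k-6})-\binom k2$ translates in $A$, as required.

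\medskip\noindent
\emph{Case 2: $M>\mu:=\alpha_0^3/1000$.} Here we run the regularity argument of \cite{G}, keeping the gain supplied by the large Fourier coefficient. All parameters depend only on $k$ and $\alpha_0$. Choose a small $\delta<\mu$ and a sufficiently rapidly decreasing sequence $\delta=\eta_1>\eta_2>\cdots$. The set $S_j=\{\xi:|\wh f(\xi)|\ge\eta_j\}$ has size at most $\alpha_0^{-1}\eta_j^{-2}$. By the pigeonhole principle, the Bohr set
\[
B_j=\{x:|\xi(\lambda x)-1|\le\eta_j\text{ for all }\xi\in S_j,\ \lambda\in\{1,a_2a_k^{-1},\dots,a_{k-1}a_k^{-1}\}\}
\]
has density at least some $\beta_j=\beta_j(k,\alpha_0,\eta_j)>0$. Let $\nu_j$ be the probability density of the difference of two independent uniform elements of $B_j$. Then $0\le\wh\nu_j\le1$, $\nu_j\le\sum_\xi\wh\nu_j(\xi)\le1/\beta_j$, and $\wh\nu_j\ge1-2\eta_j$ on $S_j$.

There is $j\le2\alpha_0^{-1}\delta^{-2}+1$ with $\sum_{\xi\in S_{j+2}\setminus S_j}|\wh f(\xi)|^2\le\delta^2$. Put $f'=f*\nu_{j+1}$. Then $0\le f'\le1/\alpha$, $\E f'=1$, and
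\[
\|\wh f-\wh{f'}\|_\infty\le2\eta_{j+1},\qquad
\sum_{\xi\notin S_j}|\wh{f'}(\xi)|^2\le\delta^2+\eta_{j+2}^2/\beta_{j+1}\le2\delta^2.
\]
Take $d_1=0$, draw $d_2,\dots,d_{k-1}$ independently from $\nu_j$, and determine $d_k$ by the equation. Since $|\xi(d_i)-1|\le2k\delta$ for $\xi\in S_j$, we have $\|f'(\cdot+d_i)-f'\|_2=O_{k,\alpha_0}(\delta)$ for all $i$. Therefore
\[
\E_x\prod_if'(x+d_i)\ge\E(f')^k-O_{k,\alpha_0}(\delta)\ge1+\mu^2/4-O_{k,\alpha_0}(\delta),
\]
where we used $\E(f')^k\ge\E(f')^2$ and the fact that $f'$ has a nontrivial Fourier coefficient of modulus at least $\mu/2$.

For uniform $x$, the random solution $x_i=x+d_i$ has density $\prod_{i=2}^{k-1}\nu_j(x_i-x_1)$ relative to a uniform solution. Expand this density in characters and apply \eqref{eq:count}. Replacing $f'$ by $f$ changes the expected product by at most $2k\eta_{j+1}(\alpha_0\beta_j)^{-k}\le\delta$. The solution is improper with probability at most $\binom k2\beta_j^{-k}/N$. For small $\delta$ and large $N$, \eqref{eq:average} now gives a proper pattern of density at least $\alpha^k$.
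\end{proof}

Until the proof of Theorem~\ref{thm:lower}, let $G=\FF_q^n$, and allow implied constants to depend on $k$ and $q$. For a subspace $V$, let $\phi_V$ be the function obtained by averaging $\phi$ over each coset of $V$. Put
\[
D(V)=\E f_V\log f_V.
\]
Then $D(G)=0$, and $D(V)$ does not decrease when $V$ shrinks.

Say that $U'\le U$ \emph{$\zeta$-regularizes} $U$ if, on every coset of $U$, all Fourier coefficients of $f-f_{U'}$ have modulus at most $\zeta$. On each coset, at most $(\alpha\zeta)^{-2}$ coefficients of $f$ exceed $\zeta$ in modulus. Annihilating the corresponding characters gives such a $U'$ with
\begin{equation}\label{eq:codim}
\codim U'\le\codim U+q^{\codim U}(\alpha\zeta)^{-2}.
\end{equation}

We need an entropy form of the cap set theorem. Put $C_q=1+36\log q$.

\begin{lemma}\label{lem:entropy}
Let $b_1,b_2,b_3\in\FF_q\setminus\{0\}$ sum to zero, and let $\Lambda_3$ denote the average over solutions of $b_1y_1+b_2y_2+b_3y_3=0$. Let $\nu,u_1,u_2,u_3\colon\FF_q^n\to[0,\infty)$, where $\E\nu=1$ and the $u_i$ are positive on the support of $\nu$. Then
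\[
\log\Lambda_3(u_1,u_2,u_3)\ge\E\,\nu\log(u_1u_2u_3)-C_q\,\E\,\nu\log\nu.
\]
\end{lemma}

\begin{proof}
Ellenberg and Gijswijt \cite[Theorem 4]{EG} proved that a subset of $\FF_q^m$ with only constant solutions has size at most three times the number of vectors in $\{0,\dots,q-1\}^m$ with sum at most $(q-1)m/3$. By Hoeffding's inequality, its density is at most $3e^{-m/18}$.

Let $B$ have density $\beta>0$ in any vector space over $\FF_q$, and take the least $m$ with $3e^{-m/18}<\beta/2$. With probability at least $\beta/2$, the preimage of $B$ under a uniformly random affine map from $\FF_q^m$ has density at least $\beta/2$, and so contains a nonconstant solution. Each nonconstant solution is mapped to a uniformly random solution. Hence
\[
\Lambda_3(1_B,1_B,1_B)\ge q^{-2m}\beta/2\ge c_q\beta^{C_q}
\]
for some $c_q>0$.

Apply this in $(\FF_q^n)^r$, taking $B$ to be a type class of sequences in the support of $\nu$ whose empirical distribution tends to $\nu$ as $r\to\infty$. It has density $\exp(-r\E\nu\log\nu+o(r))$, and $u_i^{\otimes r}=\exp(r\E\nu\log u_i+o(r))$ on $B$. Since $\Lambda_3$ is multiplicative under tensor products, taking $r$th roots and letting $r\to\infty$ proves the lemma.
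\end{proof}

For subspaces $V\le U$, let $\Gamma(U,V)$ be the average of $\prod_if(x_i)$ over the solutions for which $x_1,\dots,x_k$ lie in a common coset of $U$ and $x_3,\dots,x_k$ lie in a common coset of $V$.

\begin{lemma}\label{lem:cluster}
If $V\le U'\le U$ and $U'$ $\zeta$-regularizes $U$, then
\[
\Gamma(U,V)\ge\exp\Bigl((k-3)D(V)-C_q\bigl(D(U')-D(U)\bigr)\Bigr)-\zeta\alpha^{-k}.
\]
\end{lemma}

\begin{proof}
Put $b=a_3+\dots+a_k\ne0$ and $y=b^{-1}(a_3x_3+\dots+a_kx_k)$. Then $(x_1,x_2,y)$ is a uniform solution of $a_1x_1+a_2x_2+by=0$ in a uniform coset $X$ of $U$. Given this triple, the conditional mean of $\prod_{i\ge3}f(x_i)$ is a function $u(y)$, with $0\le u\le\alpha^{2-k}$ and $u_V=f_V^{k-2}$. Thus $\Gamma(U,V)$ is the average over $X$ of $\Lambda_3(f,f,u)$, computed within $X$.

By \eqref{eq:count}, replacing the first $f$ by $f_{U'}$ costs at most $\zeta\alpha^{-k}$. Once one of the three functions is constant on cosets of $U'$, averaging the other two over these cosets does not change $\Lambda_3$. So
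\[
\Gamma(U,V)\ge\E_X\Lambda_X-\zeta\alpha^{-k},
\]
where $\Lambda_X=\Lambda_3(f_{U'},f_{U'},w)$ within $X$, and $w=(f_V^{k-2})_{U'}$.

Let $m_X$ be the value of $f_U$ on $X$. When $m_X>0$, apply Lemma~\ref{lem:entropy} on $X$ with $\nu=f_{U'}/m_X$. Multiplying by $m_X$ and averaging gives
\[
\E_Xm_X\log\Lambda_X\ge2D(U')+\E f_{U'}\log w-C_q\bigl(D(U')-D(U)\bigr).
\]
On a coset of $U'$ where $f_{U'}>0$, the ratio $w/f_{U'}$ is the mean of $f_V^{k-3}$ with respect to the probability density $f_V/f_{U'}$. Jensen's inequality therefore gives $\E f_{U'}\log w\ge D(U')+(k-3)D(V)$. By Jensen's inequality again,
\[
\log\E_X\Lambda_X\ge\E_Xm_X\log(\Lambda_X/m_X)=\E_Xm_X\log\Lambda_X-D(U),
\]
with cosets having $m_X=0$ omitted from the last two averages. Combine these three bounds and discard the nonnegative quantity $3D(U')-D(U)$.
\end{proof}

For Theorem~\ref{thm:growth}(b) we use a weighted version of the Kelley--Meka increment \cite{KM}. Its input is the following almost-periodicity theorem of Schoen and Sisask \cite[Theorem 3.2]{SS}; see also \cite{BS}. Let $\gamma>0$, and let $A_1,A_2,S$ be subsets of a vector space over a prime field, with $A_1$ and $A_2$ of density at least $\beta$. Then there is a subspace $V'$ of codimension $O_\gamma(\log^4(2/\beta))$ such that, for independent uniform $x_i\in A_i$ and $v\in V'$,
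\begin{equation}\label{eq:AP}
\PP(x_2-x_1+v\in S)\ge\PP(x_2-x_1\in S)-\gamma.
\end{equation}

\begin{lemma}\label{lem:KM}
Let $0<\delta<1$ and $T\ge2$, and let $r\ge2$ be even. Let $V$ be a subspace, and let $\phi\colon G\to[0,T]$ satisfy $\Psi:=\E\phi_V^2\ge1$. If $\E_{z\in V}(\phi\circ\phi(z)-\Psi)^r\ge(\delta\Psi)^r$, then some subspace $V'$ of codimension $O_\delta((r\log T)^4)$ in $V$ has $\E\phi_{V'}^2\ge(1+\delta/10)\Psi$.
\end{lemma}

\begin{proof}
Let $K$ be the restriction of $\phi\circ\phi/\Psi$ to $V$. The function $K-1$ has nonnegative Fourier coefficients, so all its moments are nonnegative. For $s=\lceil3r/\delta\rceil$ we get
\[
\E K^s\ge\binom sr\delta^r\ge3^r,
\]
and hence $\|K\|_s\ge1+\delta/4$. Put $S=\{z\in V:K(z)>1+\delta/8\}$. After increasing $s$ by $O_\delta(1)$, we have $\E K^s1_{V\setminus S}\le(\delta/200)\E K^s$.

Choose $y_1,\dots,y_s\in G$ and $t_{ij}\in[0,T]$, for $i\le2$ and $j\le s$, independently and uniformly. Let $A_i=\{x\in V:\phi(x+y_j)>t_{ij}\text{ for all }j\}$. For $x,z\in V$,
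\[
\PP(x\in A_1,\ x+z\in A_2)=\bigl(\Psi K(z)/T^2\bigr)^s.
\]
Let $\alpha_i$ be the density of $A_i$ in $V$, and let $\pi$ be the fraction of pairs $(x_1,x_2)\in A_1\times A_2$ with $x_2-x_1\notin S$. Then
\[
\E\,\alpha_1\alpha_2(1-100\pi/\delta)\ge\tfrac12(\Psi/T^2)^s\,\E K^s\ge\tfrac12T^{-2s}.
\]
So some choice has $\alpha_1\alpha_2\ge T^{-2s}/2$ and $\pi\le\delta/100$.

Apply \eqref{eq:AP} over the prime field with $\gamma=\delta/100$. We obtain
\[
\E K(x_2-x_1+v)\ge(1+\delta/8)(1-\delta/50)\ge1+\delta/10.
\]
On the other hand, $\E_{v\in V'}\phi\circ\phi(z+v)=\phi_{V'}\circ\phi_{V'}(z)\le\E\phi_{V'}^2$ for every $z$. Finally, replace $V'$ by the intersection of its $q-1$ dilates. This makes it an $\FF_q$-subspace and does not decrease $\E\phi_{V'}^2$.
\end{proof}

When a subspace $V$ is understood, write $\wh f(y;\xi)=\E_{v\in V}f(y+v)\ol{\xi(v)}$ for $y\in G$ and $\xi\in\wh V$. If $(v_1,\dots,v_k)$ is a uniform solution in $V^k$, then \eqref{eq:count} gives
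\begin{equation}\label{eq:local}
\E\prod_if(y_i+v_i)=\sum_{\xi\in\wh V}\prod_i\wh f(y_i;a_i\xi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We may assume that $\alpha^k\ge\epsilon$.

(a) Take $\zeta=\epsilon/2$, and choose $G=V_0\ge V_1\ge\dots\ge V_h$ so that each $V_{j+1}$ $\zeta$-regularizes $V_j$. By \eqref{eq:codim}, we can arrange that $\codim V_h\le\exp_{h-1}(\epsilon^{-4})$ for small $\epsilon$. Some $l<h$ has $D(V_{l+1})-D(V_l)\le D(V_h)/h$. Since $h\ge C_q/(k-3)$, Lemma~\ref{lem:cluster} gives $\Gamma(V_l,V_h)\ge1-\zeta\alpha^{-k}$. By \eqref{eq:average}, some proper pattern has density at least $\alpha^k-\epsilon$ as soon as $|V_h|\ge k^2/\epsilon$. This holds when $n\ge\exp_h(1/\epsilon)$.

\medskip\noindent
(b) Split the indices into nonempty sets $I$ and $J$, each with coefficient sum zero. Both have size at least two, and $k\ge5$ because $L$ is not Sidorenko. Put $\ell=\log(1/\epsilon)$, let $r$ be an even integer in $[\ell,\ell+2]$, and put $\lambda=\|F\|_r$. Suppose that $n\ge C\ell^8$ for a large constant $C$. If $\lambda<\epsilon$, we are done by \eqref{eq:global} and \eqref{eq:average}.

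Suppose next that $\epsilon\le\lambda\le1/100$. For any real function $\phi$, the Cauchy--Schwarz inequality gives
\[
\|g*\phi\|_r^r=\E_{y_1,\dots,y_r}\Bigl(\prod_j\phi(y_j)\Bigr)\E_x\prod_jg(x-y_j)\le\|\phi\|_2^r\,\|F\|_r^{r/2}.
\]
The same bound holds for dilates of $g$. The function $\psi$ in \eqref{eq:Phi} is a convolution of $k-2\ge3$ dilates of $g$, and a convolution of two or more of them has $L^2$ norm at most $\|F\|_2\le\lambda$. Hence $\|\psi\|_r\le\lambda^{3/2}$. If $F(z)\ge0$, then H\"older's inequality gives
\[
|R(z)|\le(1+F(z))^{1-1/r}\alpha^{-2/r}\lambda^{3/2}\le e(1+F(z))\lambda^{3/2}.
\]
Since $\wh F\ge0$, we have $\E F^{r+1}\ge0$, and so $\E\max(F,0)^{r+1}\ge\lambda^{r+1}/2$. The point $z=0$ contributes at most $\alpha^{-r-1}/N\le\lambda^{r+1}/4$ to this average. Thus some $z\ne0$ has $F(z)\ge\lambda/2$. For this $z$ we have $\Phi(z)\ge(1+\lambda/2)(1-e\lambda^{3/2})\ge1$, and we are done by \eqref{eq:average}.

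Finally, suppose that $\lambda>1/100$. Lemma~\ref{lem:KM}, applied to $f$ on $G$ with $\delta=1/100$, gives a subspace $V$ of codimension $O(\ell^8)$ with $\E f_V^2\ge1.001$. For $j\in\{|I|,|J|\}$, put
\[
\Psi_j(V)=\E f_V^j,\qquad\rho_j(\xi)=\E_yf_V(y)^{j-2}|\wh f(y;\xi)|^2\quad(\xi\in\wh V).
\]
The $\rho_j(\xi)$ are the Fourier coefficients on $V$ of $\phi\circ\phi$, where $\phi=ff_V^{(j-2)/2}$, and $\E\phi_V^2=\Psi_j(V)$. Suppose that $\sum_{\xi\ne0}\rho_j(\xi)^2\ge10^{-4}\Psi_j(V)^2$. Then Lemma~\ref{lem:KM} with exponent $2$ gives $V'$ of codimension $O(\ell^4)$ in $V$ with
\[
1.001\,\Psi_j(V)\le\E f_{V'}^2f_V^{j-2}\le\Psi_j(V'),
\]
the last step by H\"older's inequality. We then replace $V$ by $V'$. Both quantities $\Psi_j$ are nondecreasing and at most $\alpha^{-k}$, so after $O(\ell)$ steps we have $\sum_{\xi\ne0}\rho_j(\xi)^2<10^{-4}\Psi_j(V)^2$ for both values of $j$.

Take $x_i=y+v_i$ for $i\in I$ and $x_i=y'+v_i$ for $i\in J$, where $y,y'\in G$ and the solution $(v_i)\in V^k$ are independent and uniform. For any two indices $i_1,i_2\in I$, the bound $|\wh f(y;\xi)|\le f_V(y)$ gives
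\[
\Bigl|\E_y\prod_{i\in I}\wh f(y;a_i\xi)\Bigr|\le\tfrac12\bigl(\rho_{|I|}(a_{i_1}\xi)+\rho_{|I|}(a_{i_2}\xi)\bigr),
\]
and likewise for $J$. By \eqref{eq:local} and the Cauchy--Schwarz inequality,
\[
\E\prod_if(x_i)\ge(1-10^{-4})\,\Psi_{|I|}(V)\,\Psi_{|J|}(V)\ge1.
\]
Since $\codim V=O(\ell^8)$, an application of \eqref{eq:average} finishes the proof.
\end{proof}

We turn to subspaces. Let $\Lambda_H(f)$ be the average of $\prod_if(x_i)$ over the solutions whose entries lie in a common coset of $H$. We can no longer prescribe which variables cluster. Instead we enlarge a regular subspace by a few random vectors, which makes clustering happen with a probability that we control.

\begin{lemma}\label{lem:subspace}
There are $c>0$ and $h'$, depending only on $k\ge4$ and $q$, such that for every $0<\eta<1$ some subspace $H$ of codimension at most $\exp_{h'}(1/(\alpha\eta))$ has $\Lambda_H(f)\ge1+cM^4-\eta$.
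\end{lemma}

\begin{proof}
We use a small constant $c_0>0$ and then a large integer $h$, both depending only on $k$ and $q$. Let $\zeta$ be a sufficiently small constant multiple of $\eta\alpha^k$. We write $\omega$ for any quantity that is $O(\zeta\alpha^{-k})$.

First choose a subspace $V_1$ of codimension at most $\alpha^{-1}\zeta^{-2}$ such that
\begin{equation}\label{eq:weak}
e(\xi):=\sum_{\xi'\in\xi+V_1^\perp}|\wh f(\xi')|^2\le\zeta^2\qquad\text{for all }\xi\notin V_1^\perp.
\end{equation}
To find it, start from $G$ and repeatedly annihilate a character that violates \eqref{eq:weak}; each step adds more than $\zeta^2$ to $\sum_{\xi\in V_1^\perp}|\wh f(\xi)|^2$. In particular, $V_1$ $\zeta$-regularizes $V_0=G$. Choose $V_2\ge\dots\ge V_h$ by \eqref{eq:codim}, each $\zeta$-regularizing its predecessor. Our subspace $H$ will contain $V_h$, which gives the bound on its codimension.

Write $f_j=f_{V_j}$, $D_j=D(V_j)$ and $\sigma_j=\|f_j-1\|_1$. The $\sigma_j$ are nondecreasing, and $M\le\max(\sigma_1,\zeta)$. If the law of a random solution is invariant under adding solutions in $V_j^k$, then by \eqref{eq:count} we may replace $f$ by $f_{j+1}$ in the expected product at a cost of $\omega$. We also use the elementary inequality
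\begin{equation}\label{eq:product}
\prod_it_i\ge1-\sum_i|t_i-1|\qquad(t_i\ge0).
\end{equation}
Let $\Sigma_0\le\FF_q^k$ be the space of solutions in $\FF_q$. It contains the all-ones vector $\mathbf1$.

\medskip\noindent
\emph{Case 1: $D_h\ge2k\log q$.} Taking $h\ge2C_q$, we find $l<h$ with $C_q(D_{l+1}-D_l)\le D_h/2$. By Lemma~\ref{lem:cluster}, $\Gamma(V_l,V_h)\ge q^k-\omega$. Let $H=V_h+\langle w\rangle$ for a uniform $w\in V_l$. A uniform solution in a uniform coset of $H$ can be sampled as $x_i=x+\lambda_iw+v_i$, with $x\in G$, $\lambda\in\Sigma_0$ and the solution $(v_i)\in V_h^k$ independent and uniform. With probability $q^{1-k}$ we have $\lambda=(a_2,-a_1,0,\dots,0)$. In that event $(x_i)$ has the law defining $\Gamma(V_l,V_h)$. Hence $\E_w\Lambda_H(f)\ge q-\omega$, which suffices.

\medskip\noindent
\emph{Case 2: $D_h<2k\log q$ and $\sigma_2\ge c_0$.} Choose $2\le l<h$ with $D_{l+1}-D_l\le(2k\log q)/(h-2)$. Pinsker's inequality gives $\|f_{l+1}-f_l\|_1^2\le2(D_{l+1}-D_l)$, so $\delta:=k\|f_{l+1}-f_l\|_1$ is as small as we wish when $h$ is large. Put
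\[
\phi=\max\bigl(0,\ f_l-k|f_{l+1}-f_l|_{V_l}\bigr).
\]
On a coset of $V_l$ where $f_l>0$, applying \eqref{eq:product} to $f_{l+1}/f_l$ shows that the average of $\prod_if_{l+1}(x_i)$ is at least $f_l^{k-1}\phi\ge\phi^k$. Thus $\Lambda_{V_l}(f)\ge\E\phi^k-\omega$. Since $\|\phi-f_l\|_1\le\delta$,
\[
\E\phi^2\ge(\E\phi)^2+\|\phi-\E\phi\|_1^2\ge(1-\delta)^2+(c_0-2\delta)^2\ge1+c_0^2/2.
\]
So $\E\phi^k\ge1+c_0^2/2$, and $H=V_l$ suffices.

\medskip\noindent
\emph{Case 3: $\sigma_2<c_0$.} Let $H=V_1+\langle w_1,\dots,w_t\rangle$ for independent uniform $w_j\in G$. Put $\tau=q^{-t}$, which will be chosen small below. Sample a solution in a coset of $H$ as
\[
x_i=y_i+v_i,\qquad y_i=x+\sum_{j=1}^t\lambda_i^{(j)}w_j,
\]
with $x\in G$, $\lambda^{(j)}\in\Sigma_0$ and the solution $(v_i)\in V_1^k$ independent and uniform. Let $\Sigma$ be the span of $\mathbf1$ and the $\lambda^{(j)}$. Given $\Sigma$, the tuple $(y_i)$ is uniform among the tuples in $G^k$ that satisfy every linear equation valid on $\Sigma$. In particular, each $y_i$ is uniform, and any two of them are either identical or independent. Write $\Lambda^\Sigma(\phi)$ for the conditional mean of $\prod_i\phi(x_i)$ given $\Sigma$.

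A fixed subspace of codimension $j$ in $\Sigma_0$ that contains $\mathbf1$ contains $\Sigma$ with probability $\tau^j$. So $\Sigma$ has codimension at least two with probability $O(\tau^2)$. The hyperplanes of $\Sigma_0$ through $\mathbf1$ all occur with the same probability, which is at least $\tau/2$. For every $\Sigma$, \eqref{eq:product} gives
\begin{equation}\label{eq:crude}
\Lambda^\Sigma(f)\ge\Lambda^\Sigma(f_2)-\omega\ge1-kc_0-\omega.
\end{equation}

If $\Sigma$ is a hyperplane, then at most one pair of the $y_i$ is identical. Otherwise $L$ would be a combination of two forms $x_i-x_j$, and so would be Sidorenko. Thus there are three pairwise independent coordinates. For these we use the inequality
\begin{equation}\label{eq:three}
\E|\phi_1(y_i)\phi_2(y_j)\phi_3(y_l)|\le\|\phi_1\|_2\|\phi_2\|_2\|\phi_3\|_2,
\end{equation}
which follows from Cauchy--Schwarz. Apply \eqref{eq:local} with $V=V_1$. We have $\E_y|\wh f(y;\xi)|^2=e(\xi)$, and these numbers sum to $1/\alpha$ over $\xi\in\wh V_1$. By \eqref{eq:weak} and \eqref{eq:three}, the terms with $\xi\ne0$ contribute at most $\zeta\alpha^{2-k}$ in modulus. Hence $\Lambda^\Sigma(f)\ge\Lambda^\Sigma(f_1)-\omega$ for hyperplanes. The same holds for $\Sigma=\Sigma_0$, since $V_1$ regularizes $G$.

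It remains to estimate $\Lambda^\Sigma(f_1)$ with constants independent of $\alpha$. Put $T=kq^k+1$ and write $f_1=1+u+s$, where $1+u=\min(f_1,T)$. Let
\[
m=\E s=-\E u,\qquad\cE=\E u^2+m.
\]
Since $\sigma_1=\|u\|_1+m$, we have $\cE\le Tc_0\le1$ and $\sigma_1\le2\sqrt{\cE}$.

First take $\Sigma=\Sigma_0$. Any $k-1$ coordinates are independent, so $\Lambda(f_1)-1=\Lambda(u+s)$. Expand the right side multilinearly. The term containing only $s$ is nonnegative. A term with exactly one $u$ has modulus at most $Tm^{k-1}$. In a term with at least two copies of $u$, condition on the other $k-2$ coordinates and apply Cauchy--Schwarz to these two copies. This bounds the term by $\cE\cdot\cE^{(k-2)/2}$. Therefore
\begin{equation}\label{eq:generic}
\Lambda(f_1)\ge1-O(\cE^2).
\end{equation}

Next let $\Sigma$ be a hyperplane with no identical pair. Using $f_1\ge1+u$, expanding, and applying \eqref{eq:three} to the terms with at least three factors, we get
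\[
\Lambda^\Sigma(f_1)\ge1-km-O(\cE^{3/2}).
\]
If instead $y_i=y_j$, we use $f_1(y_i)^2\ge(1+u(y_i))^2+2Ts(y_i)$. Expanding the first summand as before gives an extra term $\E u^2$, while the terms $\E u(y_i)^2u(y_l)=-m\E u^2$ are $O(\cE^2)$. By \eqref{eq:product} and pairwise independence, the second summand contributes at least $2Tm(1-k\sigma_1)\ge Tm$. Thus
\[
\Lambda^\Sigma(f_1)\ge1+\E u^2+(T-k)m-O(\cE^{3/2}).
\]
There are at most $q^k$ hyperplanes, and at least one has an identical pair. So for small $c_0$, summing over the hyperplanes gives
\begin{equation}\label{eq:hyperplanes}
\sum_\Sigma\bigl(\Lambda^\Sigma(f_1)-1\bigr)\ge\cE-O(\cE^{3/2})\ge\cE/2.
\end{equation}

Combining \eqref{eq:crude}, \eqref{eq:generic} and \eqref{eq:hyperplanes}, we find a constant $C_1\ge1$, independent of $c_0$, with
\[
\E\Lambda_H(f)\ge1-C_1\cE^2+\tau\cE/4-C_1c_0\tau^2-\omega.
\]
If $\cE=0$, take $H=G$, for which $\Lambda_H(f)\ge1-\omega$. Otherwise choose $t$ so that $8C_1\cE\le\tau\le8qC_1\cE$. This $\tau$ is small because $\cE\le Tc_0$. In both cases, for small $c_0$, some $H$ satisfies
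\[
\Lambda_H(f)\ge1+\cE^2/2-\omega\ge1+M^4/32-\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
For the first assertion we may assume $\alpha\ge\epsilon$, and we apply Lemma~\ref{lem:subspace} with $\eta=\epsilon$.

Now let $k\ge5$. If $M\ge\alpha/q^3$, apply the lemma with $\eta=\min(c,1)(\alpha/q^3)^4$. If $M=0$, take $H=G$. Otherwise $0<M<\alpha/q^3$. Let $H$ be the hyperplane annihilated by a nontrivial character with $|\wh f(\xi)|=M$. On each coset of $H$, a nontrivial Fourier coefficient of $f$ is a sum of $q$ terms of modulus at most $M$. By \eqref{eq:local} and Parseval's identity,
\[
\Lambda_H(f)\ge\E f_H^k-(qM)^{k-2}/\alpha\ge1+M^2-(qM)^3/\alpha\ge1.\qedhere
\]
\end{proof}

Both lower bounds come from one construction. It intersects several sets, each of which handles the patterns at one scale.

\begin{lemma}\label{lem:levels}
Let $L$ have integer coefficients. Let $B$ and $Z$ be Borel subsets of a compact abelian group $\Omega$, where $B$ has Haar measure $\beta$ and every solution in $B^k$ has all its differences in $Z$. Let $G=G_1\times\dots\times G_s$ be a finite abelian group and let $\rho>0$. Suppose that each $i$ satisfies one of the following.
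\begin{enumerate}
\item[(i)] Some homomorphism $G_i\to\Omega$ maps no nonzero element into $Z$.
\item[(ii)] Some random homomorphism $G_i\to\Omega$ maps each nonzero element into $Z$ with probability at most $\rho$, and $|G_1|\cdots|G_{i-1}|>3\rho^{-1}\log|G_i|$.
\end{enumerate}
Then $G$ has a subset of density at least $\beta^s$ in which every nonconstant pattern has density at most $2\rho$.
\end{lemma}

\begin{proof}
We assign a homomorphism $\pi_y\colon G_i\to\Omega$ to each $y\in G_1\times\dots\times G_{i-1}$ so that, for each nonzero $z\in G_i$, at most a $2\rho$ fraction of the $y$ have $\pi_y(z)\in Z$. In case (i), use the same map for all $y$. In case (ii), choose the maps independently. By the Chernoff bound, a given $z$ fails with probability at most $\exp(-\rho|G_1|\cdots|G_{i-1}|/3)<1/|G_i|$, so a suitable choice exists.

For independent uniform $t_1,\dots,t_s\in\Omega$, the set
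\[
A=\{(z_1,\dots,z_s)\in G:\pi_{(z_1,\dots,z_{i-1})}(z_i)+t_i\in B\text{ for all }i\}
\]
has expected density $\beta^s$. Fix a choice with at least this density. Given a nonconstant pattern, let $i$ be the first coordinate in which two of its entries differ, and let $z\ne0$ be their difference in $G_i$. The entries of a translate share their first $i-1$ coordinates, say $y$. If the translate lies in $A$, then the images of their $i$th coordinates under $\pi_y+t_i$ form a solution in $B^k$, so $\pi_y(z)\in Z$. This happens for at most a $2\rho$ fraction of the translates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Put $t=\lfloor\log_p(1/\epsilon)\rfloor$ and $s=h+5$, and take $\Omega=\FF_p^t$ and $Z=\{0\}$. Following Behrend \cite{B}, let $B$ be a largest subset of $\{0,\dots,\lceil p/b\rceil-1\}^t$ on which the Euclidean norm is constant. A solution modulo $p$ in this box is a solution over the integers. By strict convexity, $B$ therefore has only constant solutions. Its density satisfies $\beta\ge b^{-t}/(tp^2)\ge(2b)^{-t}$ for large $t$, and so $\beta^{sk}\ge(p/2)^{-t}\ge4p^{-t}$.

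Let $G_i=\FF_p^{n_i}$, where $n_1=n_2=n_3=t$ and $n_i=3^{n_{i-1}}$ for $i\ge4$. Condition (i) holds for $i\le3$. For $i\ge4$, condition (ii) holds with a uniformly random linear map and $\rho=p^{-t}$, because $|G_1|\cdots|G_{i-1}|\ge p^{2t+n_{i-1}}$. Lemma~\ref{lem:levels} gives a set of density $\alpha\ge\beta^s$ in which all nonconstant patterns have density at most $2p^{-t}<\alpha^k-\epsilon$. The dimension is at least $n_s\ge\exp_{s-3}(t)\ge\exp_h(1/\epsilon)$.

\medskip\noindent
(b) Put $Q=\lfloor1/\epsilon\rfloor$. Behrend's construction (see \cite{B,R}) gives a set $B_0$ of integers in $[0,Q/b)$ with only constant solutions and with $|B_0|\ge Q\exp(-O_L(\sqrt{\log Q}))$. In $\Omega=\RR/\ZZ$, take
\[
B=\{(j+t)/Q:j\in B_0,\ 0\le t<1/b\},\qquad Z=(-1/Q,1/Q).
\]
A solution in $B^k$ satisfies $L(j_1,\dots,j_k)+L(t_1,\dots,t_k)\in Q\ZZ$. The second summand is then an integer of modulus less than $1$, and the first has modulus less than $Q$, so both vanish. Hence the $j_i$ are equal, and all differences lie in $Z$. Since $\beta=|B_0|/(bQ)$, we can choose $s\ge c'\sqrt{\log Q}$ with $\beta^{sk}\ge8/Q$, for some $c'=c'(L)>0$.

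Let $G_i=\ZZ/p_i\ZZ$, where $p_1<p_2<p_3$ are primes in $(Q/8,Q]$, and $p_i$ is a prime in $[e^{p_{i-1}},2e^{p_{i-1}}]$ for $i\ge4$. For $i\le3$, the map $z\mapsto z/p_i$ satisfies (i). For $i\ge4$, the map $z\mapsto uz/p_i$ with $u$ uniform satisfies (ii) with $\rho=3/Q$. The group $G$ is cyclic of order $N=p_1\cdots p_s\ge\exp_{s-3}(1)$. In the set given by Lemma~\ref{lem:levels}, all nonconstant patterns have density at most $6/Q<\alpha^k-\epsilon$.
\end{proof}

\section{Concluding Remarks}

Over each field, Theorem~\ref{thm:growth}(b) leaves out finitely many equations with $k\ge4$, namely those of genus one in the terminology of Ruzsa \cite{R}. We have shown that their tower height is bounded, but we have determined its order only for the equations in Theorem~\ref{thm:lower}. The proof of that theorem uses the signs of the coefficients only to obtain large solution-free sets. Whether every genus one equation has solution-free subsets of $\{1,\dots,N\}$ of size $N^{1-o(1)}$ is a problem of Ruzsa \cite{R}; see \cite{HS} for recent constructions.

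\begin{question}
Fix an integer equation of genus one with $k\ge4$. Does the least $h$ such that $n_L(\epsilon)\le\exp_h(1/\epsilon)$ over $\FF_p$, for all small $\epsilon$, tend to infinity with $p$?
\end{question}

We made no attempt to optimize the exponent in Theorem~\ref{thm:growth}(b), and our proof of the exact inequality in Theorem~\ref{thm:subspace} needs a fifth variable.

\begin{question}
Is $n_L(\epsilon)=O(\log(1/\epsilon))$ whenever a nonempty proper subset of the coefficients sums to zero? Does the second assertion of Theorem~\ref{thm:subspace} hold for $k=4$?
\end{question}

In cyclic groups, the height in Theorem~\ref{thm:lower}(b) reflects the size of Behrend's sets. For three-term progressions the height is $\Theta(\log(1/\epsilon))$ \cite{FPZ2}.

\begin{question}
What is the true tower height for $x+y+z=3w$ in cyclic groups of order coprime to $6$?
\end{question}

Finally, our arguments use the fact that merging variables of a single equation leaves a count that Fourier analysis still controls. For systems this can fail, since a merged system may have higher complexity than the original one.

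\begin{question}
Which translation-invariant systems of linear equations admit popular differences with a bounded error, as in Theorem~\ref{thm:bounded}?
\end{question}

\end{document}
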